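\documentclass[prd,nofootinbib,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Level ordering and fine structure of excited charmonium states in the screened potential model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this work, we constrain the excited charmonium spectrum of the nonrelativistic screened potential model without fitting its parameters. We prove that the spin-averaged levels follow the order $(n+1)S<nD<(n+1)P<(n+2)S$ for all parameter values, up to a narrow band below the dissociation limit. The classical ordering theorem does not cover this potential, whose Laplacian changes sign. Under a mild condition on the screening length, we also prove that the $1P$ multiplet bounds the first-order fine structure of every $P$- and $D$-wave multiplet. With $\psi(4040)$, $\psi(4415)$, and $\psi(4660)$ as the $3S$, $4S$, and $5S$ states, a scalar $X(4160)$ can then only be $3^3P_0$, and $Y(4500)$ can only be $3^3D_1$. The lowest level left for $Y(4710)$ is $4^3D_1$. Every $\chi_{c1}$--$\chi_{c0}$ splitting lies between $-26$ and $122$ MeV, which disfavors placing $\chi_{c0}(4500)$ and $\chi_{c1}(4685)$ in one multiplet.
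\end{abstract}

\maketitle

\section{Introduction}

Potential models have organized the charmonium spectrum since the 1970s. A Coulomb term plus a linear term describes the levels below the open-charm threshold~\cite{Cornell}. For higher levels the linear term is often screened, to imitate the creation of light quark pairs~\cite{LiChao,Wang}.

Many candidates for these higher levels are now known~\cite{PDG}. BESIII has observed the vector states $Y(4500)$ and $Y(4710)$ in $e^+e^-\to K^+K^-J/\psi$~\cite{BES}, and LHCb has seen $\chi_{c1}(4274)$ and $\chi_{c0}(4500)$ in diffractive production~\cite{LHCb}. Cui, Chen, Pang, and Sun~\cite{Cui} solved a screened nonrelativistic model and identified $X(4160)$, $Y(4500)$, and $Y(4710)$ with the $3^3P_0$, $3^3D_1$, and $4^3D_1$ states. Later relativized calculations include a global fit~\cite{Huang} and a study of the levels up to $n=14$~\cite{Zhang}. Each calculation uses one fitted parameter set, and the results differ appreciably. The three papers put $3^3D_1$ at 4423, 4385, and 4296 MeV, while $Y(4500)$ lies at $4485\pm28$ MeV. It is therefore useful to know which conclusions survive a change of parameters.

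The standard tools for this question are two theorems of Baumgartner, Grosse, and Martin. Let $E_n(l)$ be the $n$th level with angular momentum $l$. If $\nabla^2V>0$ for all $r>0$, then $E_n(l+1)<E_{n+1}(l)$~\cite{BGM1}. If $V'/r$ is decreasing, then $E_{n+1}(l)<E_n(l+2)$~\cite{BGM2}. The first theorem does not apply to the screened potential, whose Laplacian is negative at large distances. Potentials outside its scope have been studied numerically~\cite{Liverts} and semiclassically~\cite{Lobashev}.

An assignment also requires control of the spin splittings. The rigorous fine-structure bounds of Martin and Stubbe concern nodeless states~\cite{MS,Review}. Martin's theorem on the wave function at the origin in a concave potential compares the two lowest $S$ states~\cite{Martin}. The decrease of $\langle r^{-3}\rangle$ in radially excited $P$ states has been observed numerically~\cite{Badalian}.

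In this work, we prove both the missing ordering theorem and bounds on the fine structure of all radial excitations. Together they give mass windows in which only measured masses appear. These windows show that the assignments of $X(4160)$ and $Y(4500)$ in Ref.~\cite{Cui} are the only ones compatible with its $S$-wave assignments. Two of the $P$-wave pairings proposed there fall outside the bounds.

Section~\ref{sec2} gives the model, the two theorems, and the mass windows. Section~\ref{sec3} applies them to the observed states, and Sec.~\ref{sec4} is a summary. The proofs are collected in the Appendix.

\section{Mass spectrum of charmonia}\label{sec2}

\subsection{Screened potential model}

The spin-independent radial Hamiltonian of Refs.~\cite{LiChao,Cui} is
\begin{equation}
H_l=-\frac1m\frac{d^2}{dr^2}+V_l,\qquad V_l=V+\frac{\lambda}{mr^2},\qquad \lambda=l(l+1),
\end{equation}
with
\begin{equation}\label{V}
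V(r)=-\frac{\kappa}{r}+S(r),\qquad S(r)=\frac b\mu\left(1-e^{-\mu r}\right),\qquad \kappa=\frac43\alpha_s .
\end{equation}
The quark mass $m$ and the constants $\kappa$, $b$, $\mu$ are arbitrary positive numbers. The Laplacian $\nabla^2V=be^{-\mu r}(2/r-\mu)$ changes sign at $r=2/\mu$.

Because of the Coulomb tail, every $H_l$ has infinitely many levels $E_1(l)<E_2(l)<\dots$ below the dissociation limit $b/\mu$. The normalized eigenfunction $u_{nl}$ has $n-1$ nodes. The spin-averaged mass is $\bar M(nL)=2m+c+E_n(l)$, where $c$ is a constant.

We include the spin-orbit, tensor, and contact interactions at first order, that is, at order $1/m^2$, with an unsmeared contact term. This differs from the cutoff and smearing prescription of Ref.~\cite{Cui} and needs no regulator. Define
\begin{equation}
A_{nL}=\frac{\kappa}{m^2}\left\langle\frac1{r^3}\right\rangle_{nl},\qquad
B_{nL}=\frac1{m^2}\left\langle\frac{S'}{r}\right\rangle_{nl},\qquad
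C_n=\frac{2\kappa}{3m^2}\,u_{n0}'(0)^2 .
\end{equation}
The $^3S_1$ and $^1S_0$ levels are shifted from $\bar M$ by $C_n/4$ and $-3C_n/4$. For $l\ge1$ the singlet is unshifted, and the triplet shift is $\frac12(3A-B)\langle \mathbf L\cdot\mathbf S\rangle+\frac14A\langle S_{12}\rangle$. Explicitly,
\begin{equation}\label{shifts}
\begin{aligned}
{}^3P_0&:\ -4A+B, & {}^3P_1&:\ -A+\tfrac12B, & {}^3P_2&:\ \tfrac75A-\tfrac12B,\\
{}^3D_1&:\ -5A+\tfrac32B,\quad & {}^3D_2&:\ -A+\tfrac12B,\quad & {}^3D_3&:\ \tfrac{20}7A-B .
\end{aligned}
\end{equation}

\subsection{Ordering of the levels}

\begin{theorem}\label{T1}
Let
\begin{equation}
E_*=\frac b\mu-\max\left(\frac{\kappa\mu}{4},\ \frac{b}{532\,\mu}\right).
\end{equation}
For all $m,\kappa,b,\mu>0$, $n\ge1$, and $l\ge0$,
\begin{equation}\label{order}
E_{n+1}(l)\le E_*\quad\Longrightarrow\quad E_n(l+1)<E_{n+1}(l).
\end{equation}
For any fixed $\kappa,b,\mu$ with $b\le133\,\kappa\mu^2$, the value $E_*$ is optimal: if it is replaced by a larger number, Eq.~(\ref{order}) fails for some $m$ and $l$.
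\end{theorem}

The known inequality $E_{n+1}(l)<E_n(l+2)$~\cite{BGM2} holds at all energies, and the Appendix contains a short proof of it for the potential~(\ref{V}). Combining it with two applications of Theorem~\ref{T1} gives
\begin{equation}\label{chain}
\bar M\big((n+1)S\big)<\bar M(nD)<\bar M\big((n+1)P\big)<\bar M\big((n+2)S\big)
\end{equation}
whenever $E_{n+2}(0)\le E_*$. Thus exactly one $D$ level and one $P$ level lie between consecutive excited $S$ levels.

The parameters of Ref.~\cite{Cui} are $m=1.984$ GeV, $\kappa=0.524$, $b=0.2312$ GeV$^2$, $\mu=0.069$ GeV, and $c=-1.1711$ GeV. They give $b/(\kappa\mu^2)=93$ and a dissociation limit of 6.148 GeV. Equation~(\ref{chain}) then holds up to 9 MeV below this limit.

\subsection{Bounds on the splittings}

\begin{theorem}\label{T2}
Suppose that $m\kappa\ge7\mu$. Then for every $b>0$ and every $n\ge1$,
\begin{align}
&0<A_{nP}\le A_{1P}, && 0<B_{nP}\le B_{1P},\label{bP}\\
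&0<A_{nD}\le \tfrac13A_{1P}, && 0<B_{nD}\le B_{1P},\label{bD}\\
&0<C_n\le C_1, && \bar M(nD)-\bar M(nP)\le\bar M(1D)-\bar M(1P).\label{bS}
\end{align}
\end{theorem}

The hypothesis says that the screening length is at least 3.5 times the Bohr radius $2/(m\kappa)$. The parameters of Ref.~\cite{Cui} give $m\kappa=15\mu$. The constants in the bounds on $A$ are those of a purely linear potential, for which $\langle r^{-3}\rangle_{nl}=mb/(2\lambda)$ for all $n$.

\subsection{Mass windows}

The right-hand sides in Theorem~\ref{T2} are measured~\cite{PDG}. The $\chi_{cJ}(1P)$ masses give $3A_{1P}-\frac12B_{1P}=95.96$ MeV and $\frac{12}5A_{1P}-B_{1P}=45.50$ MeV. The $1P$ and $1D$ centroids are 3525.3 and 3822.5 MeV, and $C_1$ is the $J/\psi$--$\eta_c$ splitting. In MeV, therefore,
\begin{equation}\label{input}
A_{1P}=40.7,\qquad B_{1P}=52.1,\qquad C_1=112.8,\qquad \bar M(1D)-\bar M(1P)=297.2 .
\end{equation}

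Let $M_n$ be the mass of the $n^3S_1$ state, so that $M_n-28.2\le\bar M(nS)<M_n$. We insert Eqs.~(\ref{chain})--(\ref{input}) in Eq.~(\ref{shifts}) and round outward. The result, in MeV, is
\begin{align}
M_n-191&<M(n^3P_0)<M_{n+1}+53,\label{w0}\\
M_n-69&<M(n^3P_1)<M_{n+1}+27,\\
M_n-55&<M(n^3P_2)<M_{n+1}+57,\\
M_{n+1}-96&<M(n^3D_1)<\min\left(M_{n+2}+79,\ M_{n+1}+376\right).\label{wD}
\end{align}
The last entry uses $\bar M(nD)\le\bar M(nP)+297.2$ and $\bar M(nP)<M_{n+1}$. Each upper bound requires that the $S$ level appearing in it lie at or below $E_*$. Within one multiplet, and at any energy, Eq.~(\ref{bP}) gives
\begin{equation}\label{split}
-26.1\ \mathrm{MeV}<M(n^3P_1)-M(n^3P_0)=3A_{nP}-\tfrac12B_{nP}<122.1\ \mathrm{MeV}.
\end{equation}

\section{Assignment analysis of charmonia}\label{sec3}

\subsection{$S$-wave states}

Following Ref.~\cite{Cui}, we take $\psi(4040)$, $\psi(4415)$, and $\psi(4660)$ as the $3^3S_1$, $4^3S_1$, and $5^3S_1$ states. Then $M_2=3686$, $M_3=4040\pm4$, $M_4=4415\pm5$, and $M_5=4641\pm10$ MeV. About the parameters we assume only that $m\kappa\ge7\mu$, that $E_5(0)\le E_*$, and that they reproduce these masses and Eq.~(\ref{input}). Table~\ref{tab} lists the resulting windows.

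The $S$-wave labels are an input. If $\psi(4230)$ is taken as the $4S$ state, as in Refs.~\cite{Wang,Zhang}, Eqs.~(\ref{w0})--(\ref{wD}) apply with different $M_n$, and Eq.~(\ref{split}) is unchanged.

\begin{table}[h]
\caption{Allowed masses in MeV, for the central values of the inputs.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
State & $n=2$ & $n=3$ & $n=4$ & $n\ge5$\\
\hline
$n^3P_0$ & 3495--4093 & 3849--4468 & 4224--4694 & $>4450$\\
$n^3P_1$ & 3617--4067 & 3971--4442 & 4346--4668 & $>4572$\\
$n^3P_2$ & 3631--4097 & 3985--4472 & 4360--4698 & $>4586$\\
$n^3D_1$ & 3944--4416 & 4319--4720 & 4545--5017 & $>4545$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{$P$-wave states}

Between 4093 and 4224 MeV the only possible scalar level is $3^3P_0$. The mass of $X(4160)$, $4153^{+23}_{-21}$ MeV, is about three standard deviations from either end of this interval. If it is a scalar charmonium, it must therefore be $3^3P_0$. Likewise, the only possible $1^{++}$ level between 4067 and 4346 MeV is $3^3P_1$. This fixes the assignment of $\chi_{c1}(4274)$, whose mass is $4298\pm11$ MeV~\cite{LHCb}.

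These two states differ by $145\pm25$ MeV, which is within one standard deviation of the limit~(\ref{split}). The model requires $M(3^3P_0)>4176\pm11$ MeV, so a better mass measurement for $X(4160)$ would test it directly. The remaining partners satisfy $4272<M(3^1P_1)<4339$ MeV and $4246<M(3^3P_2)<4396$ MeV, with the same 11 MeV uncertainty.

Reference~\cite{Cui} assigns $\chi_{c0}(4500)$ and $\chi_{c1}(4685)$ to $4^3P_0$ and $4^3P_1$. The masses used there, $4512.5^{+6.0}_{-6.2}\pm3.0$ and $4684^{+15}_{-17}$ MeV, differ by $172\pm18$ MeV. This exceeds the limit~(\ref{split}) by 2.7 standard deviations, whatever the common value of $n$.

The same reference assigns $\chi_{c0}(3915)$ and $\chi_{c1}(3872)$ to the $2P$ multiplet. Their splitting is $-50.5\pm1.8$ MeV, which violates the lower limit in Eq.~(\ref{split}). Screening with $\mu\le m\kappa/7$ therefore cannot replace an explicit threshold effect for this pair.

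\subsection{$D$-wave states}

Between 4416 and 4545 MeV the only possible vector level is $3^3D_1$. The $D$ waves with $n\ne3$ are excluded by Table~\ref{tab}. The $S$ waves with $n\le3$ lie below 4069 MeV, and those with $n\ge6$ lie above 4612 MeV. The mass of $Y(4500)$ is more than two standard deviations from either end of the interval. If it is a charmonium, it must be $3^3D_1$. No assignment of $\psi(4160)$ is used in this argument.

The remaining vector levels come in the spin-averaged order $4D$, $6S$, $5D,\dots$, provided they lie below $E_*$. Hence $Y(4710)$, at $4708\pm27$ MeV, is $4^3D_1$ if it is the next member of this sequence, and its mass lies in the corresponding window. This conclusion is weaker than the previous two. The inequalities alone do not exclude a higher label together with an unobserved $4^3D_1$ state.

The $1D$ multiplet indicates how accurate the model itself is. Its three masses and Eq.~(\ref{shifts}) give $A_{1D}=26$ MeV, while Eq.~(\ref{bD}) allows at most 13.6 MeV. Raising $\psi(3770)$ by 18 MeV would remove the conflict. Effects outside the model of about this size are thus present. For comparison, $X(4160)$ and $Y(4500)$ lie about 60 MeV from the nearest competing window.

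\section{Summary}\label{sec4}

We have established the ordering of the $S$, $P$, and $D$ levels in the screened potential for all parameter values, up to the energy $E_*$. The underlying threshold is optimal when $b\le133\kappa\mu^2$. For weaker screening we have not determined whether the term $b/(532\mu)$ is needed. For $m\kappa\ge7\mu$ we have also bounded the fine structure of all radial excitations by that of the $1P$ multiplet.

Given the $S$-wave assignments, these results make $3^3P_0$, $3^3P_1$, and $3^3D_1$ the only charmonium assignments for a scalar $X(4160)$, for $\chi_{c1}(4274)$, and for $Y(4500)$. They disfavor a common multiplet for $\chi_{c0}(4500)$ and $\chi_{c1}(4685)$. All statements concern masses in the nonrelativistic single-channel model with first-order spin terms. They do not cover decay widths, relativized Hamiltonians, or exotic interpretations.

\appendix
\section{Proofs of the theorems}

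We allow any real $l\ge0$, with eigenfunctions proportional to $r^{l+1}$ at the origin and positive near it. The eigenfunctions and their derivatives decay exponentially at infinity. Each $E_n(l)$ is continuous and strictly increasing in $l$. It tends to $b/\mu$ as $l\to\infty$, because $V-b/\mu$ is bounded below by a Coulomb potential. Primes on functions denote $d/dr$.

\subsection{Level ordering}

\subsubsection{An identity for degenerate levels}

Suppose that $E_{n+1}(l)=E_n(\tilde l)=E$ for some $\tilde l>l$. Let $u$ and $v$ be the corresponding eigenfunctions, with $n$ and $n-1$ nodes. They solve $u''+q_uu=0$ and $v''+q_vv=0$, where
\[
q_u=q-\frac{\lambda}{r^2},\qquad q_v=q-\frac{\tilde\lambda}{r^2},\qquad q=m(E-V).
\]
Put $\beta=\tilde l-l$ and $s=\tilde l+l+1$. Then
\begin{equation}\label{DS}
D\equiv\tilde\lambda-\lambda=\beta s,\qquad \Sigma\equiv\tilde\lambda+\lambda=\tfrac12(s^2+\beta^2-1).
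\end{equation}
The Wronskian $W=uv'-u'v$ vanishes at $0$ and $\infty$, and satisfies $W'=Duv/r^2$. The following lemma is an instance of relative oscillation theory~\cite{KT}.

\begin{lemma}\label{L1}
$W>0$ on $(0,\infty)$.
\end{lemma}

\emph{Proof.} Define continuous Pr\"ufer angles by $\tan\theta_u=u/u'$ and $\tan\theta_v=v/v'$, both vanishing at the origin. Then $W$ has the sign of $\sin(\theta_u-\theta_v)$. Near the origin $W'>0$, so $0<\theta_u-\theta_v<\pi$ there.

The angles obey $\theta_i'=\cos^2\theta_i+q_i\sin^2\theta_i$ with $q_u>q_v$. By Sturm comparison, $\theta_u>\theta_v$ for all $r$. For the same reason, if $\theta_u\ge\theta_v+\pi$ at one point, this remains true at all larger $r$. The node counts give $\theta_u<(n+1)\pi$ and $\theta_v>(n-1)\pi$ at large $r$, so we would then have $W\le0$ at large $r$. But $uv<0$ there, and hence $W=-\int_r^\infty Duv\,r^{-2}dr>0$. Thus $0<\theta_u-\theta_v<\pi$ everywhere. \hfill$\square$

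Let $P=uv$ and $Q=q_u+q_v=2q-\Sigma/r^2$. The radial equations give $P''=2u'v'-QP$ and $2(u'v')'=-QP'-DW/r^2$. Therefore
\begin{equation}
P'''+2QP'+Q'P+\frac{D}{r^2}W=0 .
\end{equation}
Multiply by a function $\chi$ and integrate by parts to remove the derivatives from $P$. Then substitute $P=r^2W'/D$ and integrate by parts once more. The result is
\begin{equation}\label{id}
\int_0^\infty W\,K[\chi]\,dr=0,
\end{equation}
where
\begin{equation}\label{K}
K[\chi]=-\left[r^2\left(\chi'''+4q\chi'+2q'\chi\right)\right]'
+2\Sigma\left(\chi''-\frac{\chi'}{r}\right)+(s^2-1)(1-\beta^2)\frac{\chi}{r^2}.
\end{equation}
We used $2\Sigma-D^2=(s^2-1)(1-\beta^2)$, which follows from Eq.~(\ref{DS}). For $\chi=r^k$ the boundary terms at the origin are $O(r^{k+l+\tilde l})$, so Eq.~(\ref{id}) holds if $k+l+\tilde l>0$. By Lemma~\ref{L1}, the assumed degeneracy is impossible if some such $\chi$, or a linear combination of them, makes $K[\chi]$ of one sign and not identically zero.

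As a first application we recover the inequality of Ref.~\cite{BGM2}. If $E_n(l+2)\le E_{n+1}(l)$, a degeneracy occurs for some $\beta\ge2$, and then $s\ge3$. Since $V'>0$ and $V''<0$,
\[
K[1/r]=-\frac{(s^2-4)(\beta^2-4)}{r^3}-2m(V'-rV'')<0 .
\]
This is a contradiction, so $E_{n+1}(l)<E_n(l+2)$.

\subsubsection{Proof of Eq.~(\ref{order})}

Let $E=E_{n+1}(l)\le E_*$, and suppose that $E_n(l+1)\ge E$. Since $E_n(l)<E$, a degeneracy occurs for some $0<\beta\le1$. Take $\chi=\rho^2+r^2$ with a constant $\rho$. The second term of Eq.~(\ref{K}) vanishes and the third is nonnegative. Hence
\begin{equation}\label{G}
K[\chi]\ge2mG,\qquad G=\left[r^2(\rho^2+r^2)V'+4r^3(V-E)\right]'.
\end{equation}
It suffices to find one $\rho$ for which $G\ge0$ and $G\not\equiv0$. In the limit $\rho\to\infty$ this criterion becomes the Laplacian condition of Ref.~\cite{BGM1}. The freedom to take $\rho$ finite is what allows screening.

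Write $\varepsilon=b/\mu-E$, $x=\mu r$, and $h=(b/\mu)e^{-x}$, so that $V-E=\varepsilon-\kappa/r-h$. Differentiation gives
\begin{equation}
G=12\varepsilon r^2-6\kappa r-\frac{h}{\mu^2}\,x(x-2)\left[\mu^2\rho^2+x(x-6)\right].
\end{equation}
Since $\varepsilon\ge\kappa\mu/4$, the sum of the first two terms is at least $12\varepsilon\,x(x-2)/\mu^2$. Choose
\[
a=\frac{12e^2\mu\varepsilon}{b},\qquad \mu^2\rho^2=8+a,
\]
and put $t=x-2$. Then $12\varepsilon=ahe^t$ and $\mu^2\rho^2+x(x-6)=a+t(t-2)$, so
\begin{equation}
\mu^2G\ge h\,x\,t\,\Phi(t),\qquad \Phi(t)=a(e^t-1)-t(t-2).
\end{equation}

Clearly $\Phi<0$ for $t<0$ and $\Phi>0$ for $0<t\le2$. For $t>2$ we use $a\ge1/6$, which follows from $\varepsilon\ge b/(532\mu)$ and $72e^2>532$. With $z=t-3>-1$, Taylor's formula and $e^3>20$ give $e^t>20(1+z+z^2/2+z^3/6)$. Therefore
\[
6\Phi(t)\ge e^t-1-6t(t-2)>(1-2z)^2+\tfrac{10}{3}z^3>0 .
\]
The last step is clear for $z\ge0$. For $-1<z<0$ it follows from $(1-2z)^2>4z^2$.

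Thus $t\Phi(t)>0$ for $t\ne0$, and $G>0$ except possibly at $r=2/\mu$. This contradicts Eq.~(\ref{id}). \hfill$\square$

\subsubsection{Optimality}

If $b\le133\kappa\mu^2$, then $E_*=b/\mu-\kappa\mu/4$ and
\[
r^2(E_*-V)=\kappa\left(r-\tfrac14\mu r^2\right)+\frac b\mu\,r^2e^{-\mu r}.
\]
Both terms have a unique, nondegenerate maximum at $r=2/\mu$. For $E$ slightly above $E_*$, the function $r^2(E-V)$ therefore has a unique, nondegenerate global maximum $\Lambda>0$ at some $r_c>2/\mu$. Equivalently, $U=V+\Lambda/r^2$ has its unique global minimum, equal to $E$, at $r_c$. At that point $\Lambda=r^3V'/2$ and $U''=V''+3V'/r>0$.

Take $m=l(l+1)/\Lambda$ and let $l\to\infty$. Then $V_l=U$ and $V_{l+1}=U+2(l+1)/(mr^2)$. At a unique nondegenerate minimum, each fixed low level is given by the harmonic approximation with an error $o(m^{-1/2})$~\cite{Simon}. Hence
\[
E_2(l)=E+3\sqrt{\frac{U''}{2m}}+o(m^{-1/2}),\qquad
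E_1(l+1)=E+\frac{2(l+1)}{mr_c^2}+\sqrt{\frac{U''}{2m}}+o(m^{-1/2}).
\]
Subtracting,
\[
E_2(l)-E_1(l+1)=\sqrt{\frac2m}\left[\sqrt{V''+\frac{3V'}{r}}-\sqrt{\frac{V'}{r}}\,\right]_{r_c}+o(m^{-1/2}).
\]
The bracket is negative because $\nabla^2V(r_c)<0$. The order is thus reversed at energies arbitrarily close to $E_*$, which completes the proof of Theorem~\ref{T1}. \hfill$\square$

\subsection{Spin-dependent splittings}

For any eigenfunction, $(uu''-u'^2)'=mV_l'u^2$. Integration gives the standard relations~\cite{QR}
\begin{equation}\label{force}
2\lambda\langle r^{-3}\rangle_{nl}=m\langle V'\rangle_{nl}\quad(l\ge1),\qquad u_{n0}'(0)^2=m\langle V'\rangle_{n0}.
\end{equation}
Theorem~\ref{T2} follows from these relations and the next lemma. Its proof uses a hypervirial relation, a standard device~\cite{QR}, with a multiplier constructed from the nodeless state.

\begin{lemma}\label{L2}
Let $m\kappa\ge7\mu$, let $l=0$ or $1\le l\le2$, and put $r_1=3\lambda/(m\kappa)$. Let $g$ be a smooth positive function with $g'<0$, such that $-r^4g'$ is nondecreasing on $(0,r_1]$. Assume that $g=O(r^{-3})$ at the origin, and that $g=O(r^{-2})$ if $l=0$. Then $\langle g\rangle_{nl}\le\langle g\rangle_{1l}$ for all $n$.
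\end{lemma}

\subsubsection{Proof of Lemma~\ref{L2}}

Write $\phi=u_{1l}$, $y=\phi'/\phi$, and $\bar g=\langle g\rangle_{1l}$. Define
\begin{equation}
J(r)=\int_0^r(g-\bar g)\phi^2\,dr,\qquad N(r)=-\phi^2y'=m\int_r^\infty V_l'\phi^2\,dr .
\end{equation}
Since $g$ is strictly decreasing, $J>0$ on $(0,\infty)$, and $J$ vanishes at both ends.

\emph{Step 1: $N>0$.} We have
\[
r^4V_l''=\frac{6\lambda}{m}-2\kappa r-b\mu r^4e^{-\mu r}.
\]
This function is negative for $r>r_1$. It is decreasing on $(0,r_1]$, because $\mu r_1\le18/7<4$. For $l\ge1$, therefore, $V_l'$ rises from $-\infty$ to a single maximum and then falls to zero, so it changes sign once. Since $N(0)=N(\infty)=0$ by Eq.~(\ref{force}), we get $N>0$. For $l=0$, positivity is immediate from $V'>0$.

It follows that $y'<0$. Thus $y$ decreases from $+\infty$ to its finite negative limit and has one simple zero, $r_0$.

\emph{Step 2: $F=J/N$ is nondecreasing.} For any constant $\gamma>0$,
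\[
(J-\gamma N)'=\phi^2\left(g-\bar g+\gamma mV_l'\right).
\]
The derivative of the factor in parentheses has the sign of $r^4g'+\gamma m\,r^4V_l''$. This is decreasing on $(0,r_1]$ and negative beyond. So the factor first increases and then decreases, or only decreases.

Consequently $J-\gamma N$ decreases, then increases, then decreases, where some of these stages may be absent. It starts at a value $\le0$ and tends to $0$. It is therefore $\le0$ in the first stage and $\ge0$ in the last, and it never passes from positive to negative values. Since $F>0$ and $\gamma>0$ is arbitrary, $F'\ge0$.

\emph{Step 3: a nondecreasing multiplier.} Let $f$ solve the linear equation
\begin{equation}\label{f}
f''-2yf'=-2y'(F-f),\qquad f(r_0)=F(r_0),\qquad f'(r_0)=0 .
\end{equation}
Put $Z=f'+2y(F-f)$. Then $Z(r_0)=0$ and $Z'=2yF'$, so $Z\le0$ on both sides of $r_0$. For $r\ne r_0$, Eq.~(\ref{f}) gives
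\[
\left(\frac{f'}{y\phi^2}\right)'=-\frac{y'Z}{y^2\phi^2}\le0 .
\]
Since $f'(r_0)=f''(r_0)=0$, the ratio $f'/(y\phi^2)$ tends to zero at $r_0$. It is therefore $\ge0$ where $y>0$ and $\le0$ where $y<0$. Hence $f'\ge0$ everywhere.

\emph{Step 4: behavior at the end points.} Equation~(\ref{f}) is equivalent to
\begin{equation}\label{f2}
\phi^2(f'-2yf)'=2J .
\end{equation}
Thus $k\equiv f'-2yf=2\int_{r_0}^rJ\phi^{-2}dr$ and $(f/\phi^2)'=k/\phi^2$. At large $r$, $y$ is bounded and stays below a negative constant, so $J/\phi^2$ is bounded. Then $f$, $f'$, and $f''$ are all $O(r)$. At the origin, $\phi\sim r^{l+1}$ gives
\[
\begin{array}{lllll}
l\ge1:\quad & J/\phi^2=O(r^{-2}),\quad & f=O(1), & f'=O(r^{-1}),\quad & f''=O(r^{-2});\\
l=0: & J/\phi^2=O(r^{-1}), & f=O(r\ln r),\quad & f'=O(\ln r), & f''=O(r^{-1}\ln r).
\end{array}
\]

\emph{Step 5: conclusion.} Let $q_n=m(E_n(l)-V_l)$, so that $q_1=-y'-y^2$. Differentiating Eq.~(\ref{f2}) gives
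\begin{equation}\label{f3}
f'''+4q_1f'+2q_1'f=2(g-\bar g).
\end{equation}
For $u=u_{nl}$, the radial equation gives
\[
\left(f'''+4q_nf'+2q_n'f\right)u^2=\left[f''u^2-2f'uu'+2f\left(u'^2+q_nu^2\right)\right]'.
\]
By Step 4, the expression in square brackets vanishes at both ends. We integrate, and use Eq.~(\ref{f3}) together with $q_n=q_1+m(E_n-E_1)$. This yields
\begin{equation}
\langle g\rangle_{nl}=\langle g\rangle_{1l}-2m\left[E_n(l)-E_1(l)\right]\langle f'\rangle_{nl}\le\langle g\rangle_{1l}.
\end{equation}
\hfill$\square$

\subsubsection{Proof of Theorem~\ref{T2}}

For $g=r^{-3}$, $r^{-2}$, and $S'/r$, the function $-r^4g'$ equals $3$, $2r$, and $br^2(1+\mu r)e^{-\mu r}$, respectively. The last of these increases for $\mu r\le1+\sqrt3$, and $\mu r_1\le18/7<1+\sqrt3$. Lemma~\ref{L2} therefore applies to all three functions for $1\le l\le2$.

The choices $g=r^{-3}$ and $g=S'/r$ give $A_{nL}\le A_{1L}$ and $B_{nL}\le B_{1L}$ for $L=P,D$. This proves Eq.~(\ref{bP}).

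The Hellmann--Feynman formula reads $dE_n/d\lambda=\langle r^{-2}\rangle_{nl}/m$. Integrating it from $\lambda=2$ to $6$ and taking $g=r^{-2}$ proves the second inequality in Eq.~(\ref{bS}). For $l=0$ we have $r_1=0$, so $g=V'$ is allowed. With Eq.~(\ref{force}) this gives $C_n\le C_1$.

It remains to compare the two nodeless states. Their Wronskian $u_{11}u_{12}'-u_{11}'u_{12}$ vanishes at both ends. Its derivative is
\[
\left\{\frac4{r^2}-m\left[E_1(2)-E_1(1)\right]\right\}u_{11}u_{12},
\]
which is first positive and then negative. The Wronskian is thus positive, and $u_{12}/u_{11}$ is increasing. The two normalized densities therefore cross once, and every decreasing function has a smaller mean in the $1D$ state than in the $1P$ state.

Applying this to $S'/r$ gives $B_{1D}\le B_{1P}$. Applying it to $V'$ and using Eq.~(\ref{force}) gives $12\langle r^{-3}\rangle_{1D}\le4\langle r^{-3}\rangle_{1P}$. This proves Eq.~(\ref{bD}). \hfill$\square$

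\end{document}
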